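\documentclass[12pt,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Inverse Problem of the Gravitomagnetic Clock Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two free particles that circle a rotating body in opposite senses on the same equatorial orbit have different periods $t_\pm$. For a Kerr source, $t_+-t_-=4\pi J/(Mc^2)$ at every radius. We find, without approximation, all the forms that this effect can take in the distant vacuum field of a stationary, axisymmetric and reflection-symmetric source. If $t_+-t_-$ varies from orbit to orbit, the relation between the two periods determines the exterior metric, including the mass and all multipole moments; we also give a necessary and sufficient condition for such a relation to occur. If $t_+-t_-$ is constant, the field belongs to an infinite-dimensional family, which has exactly one member for each reflection-symmetric static Weyl field and each value of $J/M$.
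\end{abstract}

\maketitle

\section{Introduction}

In the \emph{general theory of relativity} (GTR), the rotation of a body contributes to its gravitational field and distinguishes the two senses of revolution around it. The gravitomagnetic clock effect (GCE) is the resulting difference between the periods of prograde and retrograde circular geodesics~\cite{CoMa}. For a Kerr source of mass $M$ and angular momentum $J$, the periods $t_\pm$ recorded by a distant clock obey
\begin{equation}\label{kerr}
t_+-t_-=4\pi a\,,\qquad a:=J/M\,,
\end{equation}
in units with $G=c=1$. The orbital radius does not appear in this formula.

In their review~\cite{IM}, Iorio and Mashhoon derive Equation~\eqref{kerr} for the Kerr and Kerr--de Sitter metrics and for the approximate Hartle--Thorne metric. They also obtain a radius-dependent correction for a weakly gravitating oblate spheroid; see also~\cite{MGL,PS}. Expressions for the GCE in terms of the components of a given stationary axisymmetric metric can be found in~\cite{BoSt,Tar,BJM,MMM}. Other work extends the effect to eccentric and inclined orbits~\cite{MIL,HL} and to slowly spinning binaries of any mass ratio~\cite{Li}. In these studies one starts from a field and computes its GCE.

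We ask the converse questions. Which laws of the GCE are compatible with Einstein's vacuum equations, and how much does the GCE reveal about the field? The closest earlier result known to us is due to Ryan~\cite{Ryan}. He showed that the multipole moments follow from the periastron precession, the nodal precession or the orbital energy, each given as a function of the orbital frequency. Here the only data are the two periods. Let
\begin{equation}\label{clock}
T:=\frac{t_++t_-}{2}\,,\qquad x:=\left(\frac{2\pi}{T}\right)^{2/3},\qquad t_+-t_-=:4\pi\mathcal{A}(x)\,.
\end{equation}
We call $\mathcal{A}$ the \emph{clock function}. It involves neither a radial coordinate nor the mass. For the class of vacuum exteriors defined in Section~\ref{gen}, we prove the following.

\medskip\noindent
\textbf{Result I.} \emph{Every clock function is a convergent power series in $x$. A convergent real series}
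\begin{equation}\label{series}
\mathcal{A}(x)=a+c_Nx^N+c_{N+1}x^{N+1}+\cdots\,,\qquad N\ge1\,,\quad c_N\neq0\,,
\end{equation}
\emph{is the clock function of an exterior if and only if $N$ is even and $c_Nc_{N+1}>0$. This exterior is unique, and}
\begin{equation}\label{mass}
M^{2/3}=\frac{N+1}{N(N+3)}\,\frac{c_{N+1}}{c_N}\,,\qquad J=Ma\,.
\end{equation}

\medskip\noindent
\textbf{Result II.} \emph{Let $\xi(0,z)=\sum_{n\ge0}m_nz^{-n-1}$ be the Ernst potential of an exterior on the upper symmetry axis. The following are equivalent:}
\begin{enumerate}
\item[(i)] \emph{Equation~\eqref{kerr} holds at all sufficiently large radii;}
\item[(ii)] \emph{$m_{2n+1}=ia\,m_{2n}$ for all $n\ge0$;}
\item[(iii)] \emph{there is a static exterior with Ernst potential $\xi_0$ such that}
\begin{equation}\label{map}
\xi(0,z)=\frac{z+ia}{\sigma}\,\xi_0(0,\sigma)\,,\qquad \sigma:=\sqrt{z^2+a^2}\,.
\end{equation}
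\end{enumerate}
\emph{For every static exterior and every real $a$, exactly one exterior satisfies Equation~\eqref{map}.}
\medskip

Thus the GCE either fixes the whole exterior or fixes only $J/M$. The Kerr field is in the second case and corresponds to the Schwarzschild choice of $\xi_0$.

The plan of the paper is as follows. Section~\ref{gen} expresses the periods exactly in terms of the free data of the field. Result I is proved in Section~\ref{inv}. Section~\ref{nexus} relates the equatorial plane to the axis, and Result II is proved in Section~\ref{const}. Examples are given in Section~\ref{appl} and observational matters in Section~\ref{obs}. Section~\ref{disc} contains a discussion.

\section{GCE in a General Vacuum Exterior}\label{gen}

We use the Weyl--Papapetrou form of the metric,
\begin{equation}
ds^2=-f\,(dt-\omega\,d\varphi)^2+f^{-1}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\varphi^2\right].
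\end{equation}
The vacuum equations reduce to the Ernst equation~\cite{Ernst},
\begin{equation}\label{ernst}
(\xi\xi^*-1)\nabla^2\xi=2\xi^*\,\nabla\xi\cdot\nabla\xi\,,\qquad f+i\psi=\frac{1-\xi}{1+\xi}\,,
\end{equation}
where $\nabla$ is the gradient of flat space with cylindrical coordinates $(\rho,\varphi,z)$. The function $\omega$ follows from
\begin{equation}\label{twist}
\omega_{,\rho}=-\rho f^{-2}\psi_{,z}\,,\qquad \omega_{,z}=\rho f^{-2}\psi_{,\rho}\,,
\end{equation}
and $\gamma$ from another quadrature. Both are normalized to vanish at infinity.

Let $r:=(\rho^2+z^2)^{1/2}$. By an \emph{exterior} we mean an axisymmetric solution of Equation~\eqref{ernst} that is smooth outside some ball and satisfies
\begin{equation}\label{class}
\xi(\rho,-z)=\xi^*(\rho,z)\,,\qquad r\xi\to M>0\,,\qquad \nabla\xi=O(r^{-2})\quad(r\to\infty)\,.
\end{equation}
The first condition is reflection symmetry and the others express asymptotic flatness. Exteriors that agree for large $r$ are identified. An exterior is static if $\xi$ is real; in that case $\artanh\xi$ is harmonic.

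Let us find the free data of an exterior. Put $\bar{\mathbf{x}}=\mathbf{x}/r^2$ and $\Xi=r\xi$. Equation~\eqref{ernst} becomes~\cite{FHP}
\begin{equation}\label{inverted}
(\bar r^2\Xi\Xi^*-1)\bar\nabla^2\Xi=2\Xi^*\left[\Xi^2+2\Xi\,\bar{\mathbf{x}}\cdot\bar\nabla\Xi+\bar r^2\,\bar\nabla\Xi\cdot\bar\nabla\Xi\right].
\end{equation}
By Equation~\eqref{class}, both $\Xi$ and $\bar r\bar\nabla\Xi$ are bounded near $\bar{\mathbf{x}}=0$, and hence so is $\bar\nabla^2\Xi$. The singularity at the origin is therefore removable. Elliptic estimates give $\Xi\in C^{1,\alpha}$ and then $\Xi\in C^{2,\alpha}$, and $C^{2,\alpha}$ solutions of an analytic elliptic system are analytic~\cite{Morrey}. Thus $\Xi$ is a convergent series in $\bar\rho^2$ and $\bar z$.

On the axis, $\Xi=\sum m_n\bar z^n$. The Geroch--Hansen mass and spin moments $M_n+iS_n$ equal $m_n$ for $n\le3$; for larger $n$ they differ from $m_n$ by polynomials in the lower coefficients and their conjugates~\cite{FHP}. In particular, $m_0=M$ and $m_1=iJ$.

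On the plane $\bar z=0$, reflection symmetry implies
\begin{equation}\label{cauchy}
\Xi=F(\bar\rho^2)\,,\qquad \Xi_{,\bar z}=i\,G(\bar\rho^2)\,,
\end{equation}
where $F$ and $G$ are real convergent series with $F(0)=M$ and $G(0)=J$. Conversely, by the Cauchy--Kovalevskaya theorem, any such pair with $F(0)>0$ determines a unique analytic solution of Equation~\eqref{inverted} near the origin. Uniqueness implies that the solution shares the axial and reflection symmetries of its data, so it is an exterior.

It is convenient to replace $F$ and $G$ by two functions $U$ and $b$ on the equatorial plane, defined by
\begin{equation}\label{Ub}
\xi=\tanh U\,,\qquad \rho\,\xi_{,z}=-i\,b\,\xi_{,\rho}\,.
\end{equation}
Then $f=e^{-2U}$ on this plane. With $u:=1/\rho$, we have $\xi=uF(u^2)$ and $\xi_{,z}=iu^3G(u^2)$, so that
\begin{equation}\label{Ub2}
U=\artanh(uF)=Mu+O(u^3)\,,\qquad b=\frac{G}{d(uF)/du}=a+O(u^2)\,.
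\end{equation}
Thus $U$ is odd in $u$, while $b$ is even. We take $U$ as the radial variable and write $\Pi:=\rho^2$. All these steps can be reversed. Therefore, \emph{exteriors are in one-to-one correspondence with pairs of real even functions}
\begin{equation}\label{data}
\Pi(U)=\frac{M^2}{U^2}\left[1+O(U^2)\right],\qquad b(U)=a+O(U^2)\,,
\end{equation}
\emph{such that $M>0$ and both $U^2\Pi$ and $b$ are analytic at $U=0$.} The static exteriors are those with $b=0$, since real Cauchy data give a real solution.

We can now compute the periods. On the equatorial plane, Equations~\eqref{ernst} and~\eqref{Ub} give $\rho\,\psi_{,z}=-b f_{,\rho}$. Equation~\eqref{twist} then reads
\begin{equation}\label{domega}
d\omega=b\,f^{-2}\,df\,.
\end{equation}
Let an overdot denote $d/dU$. A circular equatorial geodesic with $\zeta:=dt/d\varphi$ satisfies $\dot g_{tt}\zeta^2+2\dot g_{t\varphi}\zeta+\dot g_{\varphi\varphi}=0$, where $g_{tt}=-f$, $g_{t\varphi}=f\omega$ and $g_{\varphi\varphi}=\Pi/f-f\omega^2$. Using Equation~\eqref{domega}, we can write this condition as
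\begin{equation}
(\zeta-A)^2=Z^2\,,\qquad A:=\omega+\frac bf\,,\qquad Z^2:=\frac{d(\Pi/f)}{df}+\frac{b^2}{f^2}\,.
\end{equation}
The periods for increasing and decreasing $\varphi$ are $t_\pm=2\pi(Z\pm A)$. Moreover, Equation~\eqref{domega} gives $dA=db/f$. Since $Z^2=x^{-3}$, we arrive at the exact relations
\begin{align}
\dot A&=e^{2U}\,\dot b\,,\qquad A(0)=a\,,\label{A}\\
x^{-3}&=e^{4U}\left(b^2-\Pi-\tfrac12\dot\Pi\right).\label{Z}
\end{align}
It follows from Equations~\eqref{data} and~\eqref{Z} that $x^{-3}=M^2U^{-3}e^{4U}[1-U+O(U^2)]$. Both orbits are therefore timelike for small $U>0$, and
\begin{equation}\label{xU}
x=\kappa\,U\left[1-U+O(U^2)\right],\qquad \kappa:=M^{-2/3}\,,
\end{equation}
is an invertible analytic function of $U$. Hence the clock function, given by $\mathcal{A}(x(U))=A(U)$, is analytic at $x=0$.

\section{GCE and the Determination of the Exterior Field}\label{inv}

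At first sight the single function $\mathcal{A}$ seems insufficient to fix both $\Pi$ and $b$. However, $\Pi$ and $b$ are even, whereas $\mathcal{A}$ has coefficients of both parities. We now show that the two sets of data match exactly.

Suppose first that an exterior has a nonconstant clock function. By Equation~\eqref{A}, $b$ is not constant. Thus $b=a+\beta U^N+O(U^{N+2})$, with $N\ge2$ even and $\beta\ne0$, and
\begin{equation}
A=a+\beta U^N\left[1+\frac{2N}{N+1}U+O(U^2)\right].
\end{equation}
Eliminating $U$ by means of Equation~\eqref{xU}, we obtain the series~\eqref{series} with
\begin{equation}\label{ratio}
c_N=\beta\kappa^{-N}\,,\qquad \frac{c_{N+1}}{c_N}=\frac1\kappa\left(N+\frac{2N}{N+1}\right)=\frac{N(N+3)}{(N+1)\,\kappa}\,.
\end{equation}
This proves Equation~\eqref{mass} and the necessity of the conditions in Result I.

Conversely, let a convergent series~\eqref{series} be given, with $N$ even and $c_Nc_{N+1}>0$. Define $\kappa>0$ by the second relation in Equation~\eqref{ratio}. We may write
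\begin{equation}
\frac{d\mathcal{A}}{dx}=Nc_N\,x^{N-1}e^{\alpha(x)}\,,\qquad \alpha(x)=\frac{N+3}{\kappa}\,x+O(x^2)\,,
\end{equation}
where $\alpha$ is a known analytic function. By Equation~\eqref{xU}, any exterior with this clock function has
\begin{equation}\label{ansatz}
x(U)=\kappa\,U\exp\left[X+U(Y-1)\right],
\end{equation}
where $X$ and $Y$ are even analytic functions of $U$ that vanish at $U=0$. We must find all pairs $(X,Y)$ for which Equations~\eqref{A} and~\eqref{Z} hold with $b$ and $\Pi$ of the form~\eqref{data}.

Introduce the even functions
\begin{equation}
L:=1+U\dot X\,,\qquad K:=Y-1+U\dot Y\,,
\end{equation}
so that $U\dot x/x=L+UK$. Let $x_\pm:=x(\pm U)=\pm\kappa U\exp[X\pm U(Y-1)]$. The even and odd parts of $\alpha(x(U))$ are
\begin{equation}
\alpha_{\rm e}=\tfrac12\left[\alpha(x_+)+\alpha(x_-)\right],\qquad \alpha_{\rm o}=\tfrac12\left[\alpha(x_+)-\alpha(x_-)\right].
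\end{equation}
We also need the odd functions
\begin{equation}
\chi:=2U-NU(Y-1)-\alpha_{\rm o}\,,\qquad \theta:=U(1+3Y)\,.
\end{equation}

Equation~\eqref{A} now takes the form
\begin{equation}
U\dot b=Nc_N\kappa^NU^Ne^{NX+\alpha_{\rm e}}\,(L+UK)\,e^{-\chi}\,.
\end{equation}
As $N$ is even, $b$ is even if and only if $(L+UK)e^{-\chi}=(L-UK)e^{\chi}$. Equation~\eqref{A} and the evenness of $b$ are thus together equivalent to $b(0)=a$ and
\begin{equation}\label{first}
UK=L\tanh\chi\,,\qquad U\dot b=U^NHL\,,\qquad H:=\frac{Nc_N\kappa^Ne^{NX+\alpha_{\rm e}}}{\cosh\chi}\,.
\end{equation}

Next, consider Equation~\eqref{Z}. The function $V:=e^{-4U}x^{-3}=(\kappa U)^{-3}e^{-3X-\theta}$ has even and odd parts
\begin{equation}
V_{\rm e}=-(\kappa U)^{-3}e^{-3X}\sinh\theta\,,\qquad V_{\rm o}=(\kappa U)^{-3}e^{-3X}\cosh\theta\,.
\end{equation}
For even $b$ and $\Pi$, Equation~\eqref{Z} splits into
\begin{equation}\label{Pi}
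\Pi=b^2-V_{\rm e}\,,\qquad \dot\Pi=-2V_{\rm o}\,.
\end{equation}
The first relation defines $\Pi$, which automatically has the form~\eqref{data} with $M^2=\kappa^{-3}$. The second then requires $\dot V_{\rm e}-2V_{\rm o}=2b\dot b$. Since $\dot\theta=4+3K$, this condition is
\begin{equation}
L\,\frac{\tanh\theta}{U}-K-2=\frac{2\kappa^3U^3e^{3X}\,b\,\dot b}{3\cosh\theta}\,.
\end{equation}
By Equation~\eqref{first}, it reduces to $LD=2$, where
\begin{equation}
D:=\frac{\tanh\theta-\tanh\chi}{U}-\frac{2\kappa^3U^{N+2}e^{3X}\,b\,H}{3\cosh\theta}\,.
\end{equation}
The exteriors with the given clock function therefore correspond one-to-one to the even analytic solutions of
\begin{equation}\label{BB}
U\dot X=\frac2D-1\,,\qquad U\dot Y=1-Y+\frac2D\,\frac{\tanh\chi}{U}\,,\qquad U\dot b=\frac{2U^NH}{D}\,,
\end{equation}
for which $\mathbf{W}:=(X,Y,b-a)$ vanishes at $U=0$.

It remains to show that there is exactly one such solution. Regard $U$ and $\mathbf{W}$ as independent variables. Reversing the sign of $U$ interchanges $x_+$ and $x_-$, so $D$, $H$ and $U^{-1}\tanh\chi$ are analytic functions of $(U^2,\mathbf{W})$. At $U=0$,
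\begin{equation}
\frac{\tanh\chi}{U}=N+2-NY-(N+3)e^X\,,\qquad D=(N+3)(e^X+Y)-N-1\,.
\end{equation}
These equal $-1$ and $2$, respectively, when $\mathbf{W}=0$. Hence the right sides of Equation~\eqref{BB} are analytic and vanish at the origin. The system has the Briot--Bouquet form~\cite{IKSY}
\begin{equation}
U\dot{\mathbf{W}}=\mathbb{J}\,\mathbf{W}+\mathbf{R}(U^2,\mathbf{W})\,,\qquad
\mathbb{J}=-\frac12\begin{pmatrix}N+3&N+3&0\\N+3&N-1&0\\0&0&0\end{pmatrix},
\end{equation}
with $\mathbf{R}=O(|U|^2+|\mathbf{W}|^2)$. The characteristic polynomial of $\mathbb{J}$ is
\begin{equation}\label{char}
\det(\nu-\mathbb{J})=\nu\left[\nu^2+(N+1)\nu-(N+3)\right].
\end{equation}
The bracket equals $N+3$ at $\nu=2$ and increases for $\nu\geq2$. Thus $2j-\mathbb{J}$ is invertible for every integer $j\ge1$, and the inverses are uniformly bounded.

Put $\mathbf{W}=\sum_{j\ge1}\mathbf{W}_jU^{2j}$. The system says that
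\begin{equation}\label{rec}
\mathbf{W}_j=(2j-\mathbb{J})^{-1}\,\mathbf{R}_j\,,
\end{equation}
where $\mathbf{R}_j$ is the coefficient of $U^{2j}$ in $\mathbf{R}(U^2,\mathbf{W})$. It involves only $\mathbf{W}_1,\dots,\mathbf{W}_{j-1}$, which proves uniqueness.

For convergence, use the norm $\|\mathbf{W}\|=\sum_j|\mathbf{W}_j|\varepsilon^j$, which is submultiplicative on scalar series. The map defined by the right side of Equation~\eqref{rec} has norm at most $C(\varepsilon+\|\mathbf{W}\|^2)$ for small $\varepsilon$ and $\|\mathbf{W}\|$, with a fixed constant $C$. On the ball $\|\mathbf{W}\|\le2C\varepsilon$ its Lipschitz constant is $O(\varepsilon)$. For small $\varepsilon$ it is therefore a contraction of this ball, and its fixed point is the required convergent solution. This completes the proof of Result I.

\section{Equator--Axis Nexus}\label{nexus}

The GCE is governed by the equatorial data $(U,b)$, whereas multipole moments are read off the axis. To connect the two, we integrate the linear system of the Ernst equation~\cite{Maison,BZ,Neu} around a closed contour. This technique is due to Meinel and Neugebauer~\cite{MN}, and the relation of the linear system to axis data goes back to Hauser and Ernst~\cite{HE}. Our contour lies in a complexified neighborhood of infinity, so nothing need be assumed about the source.

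Let $\eta_1=z+i\rho$, $\eta_2=z-i\rho$ and $W:=1-\xi\xi^*$. With commas denoting derivatives with respect to $\eta_1$ and $\eta_2$, Equation~\eqref{ernst} is $E=0$, where
\begin{equation}
E:=\xi_{,12}-\frac{\xi_{,1}-\xi_{,2}}{2(\eta_1-\eta_2)}+\frac{2\xi^*\xi_{,1}\xi_{,2}}{W}\,.
\end{equation}
For a constant $w$, set $\lambda:=[(\eta_2-w)/(\eta_1-w)]^{1/2}$ and consider
\begin{equation}\label{lax}
d\Psi=\begin{pmatrix}\mathcal{Q}&\mathcal{P}\\ \mathcal{P}'&-\mathcal{Q}\end{pmatrix}\Psi\,,\qquad
\mathcal{Q}=\frac{\xi\,d\xi^*-\xi^*d\xi}{2W}\,,\qquad
\mathcal{P}=\frac{\lambda\,\xi_{,1}d\eta_1+\lambda^{-1}\xi_{,2}d\eta_2}{W}\,.
\end{equation}
Here $\mathcal{P}'$ is $\mathcal{P}$ with $\xi$ and $\xi^*$ interchanged. If $\lambda$ is replaced by $1$, a solution is
\begin{equation}\label{psi1}
\Psi=W^{-1/2}\begin{pmatrix}1&\xi\\ \xi^*&1\end{pmatrix}.
\end{equation}
The diagonal integrability condition, $d\mathcal{Q}=\mathcal{P}\wedge\mathcal{P}'$, does not contain $\lambda$ and so holds identically. Direct differentiation gives
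\begin{equation}
d\mathcal{P}-2\mathcal{Q}\wedge\mathcal{P}=(\lambda^{-1}-\lambda)\,\frac{E}{W}\,d\eta_1\wedge d\eta_2\,,
\end{equation}
and similarly for $\mathcal{P}'$. Hence the system is integrable.

Now put $p=1/\eta_1$, $q=1/\eta_2$ and $k=1/w$. Then $\bar z=(p+q)/2$ and $\bar\rho^2=-(p-q)^2/4$. Thus $\Xi$ and $\Xi^*$ are convergent series in $p$ and $q$, and we may let $p$ and $q$ be small, \emph{real} and independent. Take $k>0$ small. For $0<p,q<k$ we have $\xi=\sqrt{pq}\,\Xi$ and $\lambda=\ell\sqrt{p/q}$, where $\ell:=[(k-q)/(k-p)]^{1/2}$. Consequently, $W=1-pq\,\Xi\Xi^*$ and
\begin{equation}\label{PQ}
\mathcal{Q}=\frac{pq\,(\Xi\,d\Xi^*-\Xi^*d\Xi)}{2W}\,,\qquad
\mathcal{P}=\frac{\ell\,(\Xi+2p\,\Xi_{,p})\,dp+\ell^{-1}(\Xi+2q\,\Xi_{,q})\,dq}{2W}\,.
\end{equation}
These forms are analytic across $p=0$ and $q=0$, so integrability persists there by analytic continuation. In addition,
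\begin{equation}\label{sqrt}
\ell\,dp=-2\sqrt{k-q}\;d\sqrt{k-p}\,,\qquad \ell^{-1}dq=-2\sqrt{k-p}\;d\sqrt{k-q}\,.
\end{equation}
In the coordinates $(\sqrt{k-p},\sqrt{k-q})$, the system is therefore regular on the whole closed triangle $|q|\le p\le k$. Let $\Psi$ be its solution on this triangle with $\Psi=I$ at $p=q=0$. Since $\Psi=I+O(k)$, the ratio $\Psi_{12}/\Psi_{11}$ is well defined. We follow it along the three sides.

The side $q=p$ is the axis, with $z=1/p$ and $\lambda=1$. There $\Psi$ is given by Equation~\eqref{psi1}. Hence $\Psi_{12}/\Psi_{11}=\xi(0,w)$ at the vertex $(k,k)$.

On the side $p=k$, both $\mathcal{P}$ and $\mathcal{P}'$ vanish by Equation~\eqref{sqrt}. The first row of $\Psi$ is merely rescaled, so the ratio has the same value at the vertex $(k,-k)$.

The side $q=-p$ is the equatorial plane, continued to $u^2=-p^2$. Here $\Xi=\Xi^*=F$, so $\mathcal{Q}=0$. Equation~\eqref{cauchy} gives $\Xi_{,p}+\Xi_{,q}=iG$ and $\Xi_{,p}-\Xi_{,q}=dF/dp$. Define
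\begin{equation}
\mu:=\frac{dU}{du}=M+O(u^2)\,,
\end{equation}
which is even in $u$. By Equation~\eqref{Ub2}, $F+p\,dF/dp=W\mu$ and $G=W\mu b$. It follows that
\begin{equation}
\Xi+2p\,\Xi_{,p}=W\mu\,(1+ipb)\,,\qquad \Xi+2q\,\Xi_{,q}=W\mu\,(1-ipb)\,.
\end{equation}
Substitution into Equation~\eqref{PQ} yields $\mathcal{P}=\mu\,(1+ikb)\,p\,dp/\sqrt{k^2-p^2}$, and $\mathcal{P}'$ is the same with $b\to-b$.

Finally, set $p=k\sin\vartheta$. We have shown that, \emph{for all large $w$, the axis value $\xi(0,w)$ equals $\Psi_{12}/\Psi_{11}$ at $\vartheta=\pi/2$, where}
\begin{equation}\label{abel}
\frac{d\Psi}{d\vartheta}=\frac{\mu\sin\vartheta}{w^2}\begin{pmatrix}0&w+ib\\ w-ib&0\end{pmatrix}\Psi\,,\qquad \Psi(0)=I\,,
\end{equation}
\emph{and $\mu$ and $b$ are evaluated at $u^2=-w^{-2}\sin^2\vartheta$.} Together with the recursion~\eqref{rec}, this gives every coefficient $m_n$ in terms of a nonconstant clock function.

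\section{Radius-Independent GCE}\label{const}

By Equation~\eqref{A}, statement (i) of Result II holds if and only if $b\equiv a$. The function $\Pi$ is then unrestricted. To an exterior with data $(\Pi,a)$ we assign the static exterior with data
\begin{equation}\label{seed}
\Pi_0(U)=\Pi(U)-a^2\,,\qquad b_0=0\,,
\end{equation}
which we call its \emph{seed}. For each fixed $a$, this is a bijection onto the set of all static exteriors. Equation~\eqref{Z} shows that an exterior and its seed have the same $x(U)$. Therefore,
\begin{equation}\label{periods}
f(\rho)=f_0(\rho_0)\,,\qquad t_\pm(\rho)=t_0(\rho_0)\pm2\pi a\,,\qquad \rho_0^2=\rho^2-a^2\,,
\end{equation}
on the equatorial plane, where $t_0$ is the orbital period in the seed.

To show that (i) implies (iii), note that for $b\equiv a$ the matrix in Equation~\eqref{abel} is a scalar function times a constant matrix. The square of this constant matrix is $\sigma^2I$, with $\sigma^2=w^2+a^2$. The system integrates at once to
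\begin{equation}\label{Theta}
\xi(0,w)=\frac{w+ia}{\sigma}\,\tanh\Theta\,,\qquad \Theta=\sigma\int_0^{1/w}\frac{\mu\,dp}{\sqrt{p^{-2}-w^2}}\,,
\end{equation}
with $\mu$ evaluated at $u^2=-p^2$. Equation~\eqref{seed} means that $U(u)=U_0(u_0)$, where $u_0=u/\sqrt{1-a^2u^2}$. Hence $\mu=\mu_0\,(1-a^2u^2)^{-3/2}$. In terms of $p_0:=p/\sqrt{1+a^2p^2}$, we find
\begin{equation}
\mu\,dp=\mu_0\,dp_0\,,\qquad p^{-2}-w^2=p_0^{-2}-\sigma^2\,,
\end{equation}
so that
\begin{equation}
\Theta=\sigma\int_0^{1/\sigma}\frac{\mu_0\,dp_0}{\sqrt{p_0^{-2}-\sigma^2}}=\artanh\xi_0(0,\sigma)\,.
\end{equation}
The last equality is Equation~\eqref{Theta} for the seed. This proves Equation~\eqref{map}.

To show that (iii) implies (ii), observe that $\xi_0(0,\sigma)$ is real and odd in $1/\sigma$. Thus $\xi_0(0,\sigma)/\sigma$ is a real series in $z^{-2}$, and Equation~\eqref{map} takes the form
\begin{equation}\label{even}
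\xi(0,z)=(z+ia)\sum_{n\ge0}m_{2n}\,z^{-2n-2}\,.
\end{equation}

To show that (ii) implies (i), suppose that $b=a+b_nu^{2n}+\cdots$ with $n\ge1$ and $b_n\ne0$. Compare this exterior with the one that has the same $U(u)$ and $b\equiv a$. The two coefficient matrices in Equation~\eqref{abel} are $O(w^{-1})$ and differ by
\begin{equation}
i\,(-1)^nMb_n\,\frac{\sin^{2n+1}\vartheta}{w^{2n+2}}\begin{pmatrix}0&1\\-1&0\end{pmatrix}+O(w^{-2n-4})\,.
\end{equation}
The two axis potentials therefore differ by the integral of the upper right entry over $0\le\vartheta\le\pi/2$, up to $O(w^{-2n-3})$. Define the real numbers $\Delta_j$ by $i\Delta_j:=m_{2j+1}-ia\,m_{2j}$. They all vanish for the comparison exterior, as we have just proved. For the given exterior, we conclude that
\begin{equation}\label{Delta}
\Delta_j=0\quad(j<n)\,,\qquad \Delta_n=(-1)^n\frac{(2n)!!}{(2n+1)!!}\,Mb_n\ne0\,,
\end{equation}
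and (ii) fails.

It remains to check the last assertion of Result II. Existence follows from the bijection~\eqref{seed}. Any exterior obeying Equation~\eqref{map} satisfies (i), and its seed has the axis values of $\xi_0$. An axisymmetric harmonic function is fixed by its axis values, so the seed is $\xi_0$. This completes the proof.

The even coefficients in Equation~\eqref{even} are arbitrary, provided that they are real, $m_0>0$, and the series converges for large $z$. Indeed, Equation~\eqref{map} then defines a convergent expansion $\artanh\xi_0(0,\sigma)=\sum_n d_n\sigma^{-2n-1}$. It is the axis value of the harmonic function $\sum_n d_nr^{-2n-1}P_{2n}(z/r)$, where the $P_{2n}$ are Legendre polynomials. In particular, any finite list of mass moments $M>0,M_2,M_4,\dots$ is compatible with the exact law~\eqref{kerr}, for any $a$.

The argument also shows how this law fails in all other exteriors. If $\Delta_n$ is the first nonzero $\Delta_j$, Equations~\eqref{A} and~\eqref{Delta} give
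\begin{equation}\label{lead}
t_+-t_-=4\pi\left[a+(-1)^n\frac{(2n+1)!!}{(2n)!!}\,\frac{\Delta_n}{M\rho^{2n}}+O(\rho^{-2n-1})\right].
\end{equation}
No assumption of slow rotation or of a weakly gravitating source enters here.

\section{Applications}\label{appl}

\subsection{GCE in a Rotating Zipoy--Voorhees Spacetime}

The Zipoy--Voorhees field~\cite{ZV} has $\xi_0(0,\sigma)=\tanh[\delta\artanh(m/\sigma)]$ and mass $M=\delta m$, with $\delta,m>0$. On its equatorial plane, $f_0=(1-2m/R)^\delta$ and $\rho_0^2=R(R-2m)$, where $R$ is the Schwarzschild-like radius. Result II gives an exact rotating vacuum field with
\begin{equation}
\xi(0,z)=\frac{z+ia}{\sigma}\tanh\left(\delta\artanh\frac m\sigma\right),\qquad
M_2=-Ma^2+\frac{M^3}{3}\left(\frac1{\delta^2}-1\right).
\end{equation}
Using $t_0^2=4\pi^2\,d(\rho_0^2/f_0)/df_0$ in Equation~\eqref{periods}, we find
\begin{equation}
t_\pm=2\pi R\left(\frac{R-m-M}{M}\right)^{1/2}\left(1-\frac{2m}{R}\right)^{1/2-\delta}\pm2\pi a\,.
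\end{equation}
For $\delta=1$, we recover the Kerr potential $M/(z-ia)$ and the Kerr periods $2\pi(R^3/M)^{1/2}\pm2\pi a$. For $\delta=2$, the axis potential is $M(z+ia)/(z^2+a^2+m^2)$, which belongs to the family of Manko, Mart\'in and Ruiz~\cite{MMR}. For every $\delta\ne1$, the field differs from Kerr but has exactly the same GCE.

\subsection{GCE and the Lowest Multipole Moments}

Let us make Result I explicit in the generic case $N=2$. At the origin, Equation~\eqref{inverted} gives $4F'(0)+2M_2=-2M^3$. Hence $U=Mu-(M_2/2+M^3/6)u^3+\cdots$ and $\Pi=M^2/U^2-M_2/M-M^2/3+O(U^2)$. Put $\epsilon:=(M_2+Ma^2)/M^3$ and $y:=M^{2/3}x$. Equation~\eqref{Z} becomes
\begin{equation}
y^{-3}=U^{-3}e^{4U}\left[1-U+\left(\tfrac13+\epsilon\right)U^3+O(U^4)\right],
\end{equation}
whose inverse is $U=y+y^2+\frac43y^3+(2+\frac13\epsilon)y^4+O(y^5)$. With $b=a+\beta U^2+\beta'U^4+\cdots$, Equation~\eqref{A} gives
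\begin{equation}\label{expansion}
\mathcal{A}=a+\beta y^2+\frac{10}{3}\beta y^3+\left(\frac{26}{3}\beta+\beta'\right)y^4+\left[\left(\frac{308}{15}+\frac23\epsilon\right)\beta+\frac{28}{5}\beta'\right]y^5+O(y^6)\,.
\end{equation}
By Equation~\eqref{Delta}, $\beta=-3(S_3-aM_2)/(2M^3)$. Solving for the moments, we obtain
\begin{align}
M&=\left(\frac{3c_3}{10c_2}\right)^{3/2}, & M_2&=-Ma^2+42M^3-\frac{42}{5}M^{5/3}\frac{c_4}{c_2}+\frac32M\frac{c_5}{c_2}\,,\nonumber\\
J&=Ma\,, & S_3&=aM_2-\frac23M^{5/3}c_2\,.\label{moments}
\end{align}

An independent check is provided by a stationary spin-octupole perturbation of the Schwarzschild field. On the equatorial plane, $g_{t\varphi}$ is proportional to the decaying solution of the Regge--Wheeler equation $R^2(R-2M)h''=(12R-4M)h$~\cite{RW}. This solution is $h\propto y^3+\frac52y^4+5y^5+\frac{28}3y^6+\cdots$, with $y=M/R$. Therefore, $\mathcal{A}\propto dh/dy\propto y^2+\frac{10}3y^3+\frac{25}3y^4+\frac{56}3y^5+\cdots$. Equation~\eqref{moments} returns the mass $M$ and $M_2=0$, as it should.

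\subsection{GCE for an Oblate Body}

For $n=1$, Equation~\eqref{lead} reads
\begin{equation}\label{oblate}
t_+-t_-=4\pi\left[a-\frac32\,\frac{S_3-aM_2}{M\rho^2}+O(\rho^{-3})\right].
\end{equation}
The combination $S_3-aM_2$ vanishes for the Kerr field and is of an order neglected in the Hartle--Thorne metric. This explains why both give Equation~\eqref{kerr} in~\cite{IM}.

Consider a weakly gravitating, homogeneous, rigidly rotating spheroid with equatorial and polar radii $R_{\rm e}$ and $R_{\rm p}$. It has $M_2=-\frac15M(R_{\rm e}^2-R_{\rm p}^2)$ and $S_3=-\frac37J(R_{\rm e}^2-R_{\rm p}^2)$, so that
\begin{equation}
t_+-t_-=4\pi a\left[1+\left(\frac9{14}-\frac3{10}\right)\frac{R_{\rm e}^2-R_{\rm p}^2}{\rho^2}+\cdots\right].
\end{equation}
The coefficient $9/14$ is the spin-octupole term of~\cite{IM}. The term $-3/10$ is of the same order and comes from the change of the Keplerian frequency by the mass quadrupole. It is absent from the net formula of~\cite{IM}; the complete coefficient is $12/35$. Weak-field oblateness corrections were considered earlier in~\cite{MGL,PS}, and we claim no novelty for this lowest-order limit.

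\section{Observational Aspects}\label{obs}

The clock function requires only the timing of particles that share a circular orbit; the size of the orbit need not be known. Nevertheless, the reconstruction in Result I is a matter of principle in the solar system. Near the Earth, the cubic term in Equation~\eqref{expansion} is smaller than the quadratic one by $10y/3\approx2\times10^{-9}$. Equation~\eqref{moments} also shows that the inversion becomes ill conditioned as $c_2\to0$.

For a compact source, any variation of $t_+-t_-$ with radius excludes the Kerr metric. A constant value does not confirm it, but the proper periods $\tau_\pm$ of the orbiting clocks remove the ambiguity. Indeed, for $b\equiv a$, Equation~\eqref{domega} gives $\omega=a(1-1/f)$. The line element along a circular equatorial orbit is then
\begin{equation}
ds^2=-f\,(dt-a\,d\varphi)^2-2a\,(dt-a\,d\varphi)\,d\varphi+\frac{\rho_0^2}{f}\,d\varphi^2\,.
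\end{equation}
Inserting $dt/d\varphi=a\pm Z$ and $T=2\pi Z$, we find
\begin{equation}
\tau_\pm^2=\tau_0^2\pm4\pi aT\,,\qquad \tau_0^2:=fT^2-4\pi^2\rho_0^2/f\,.
\end{equation}
This extends the Kerr formula for proper periods~\cite{IM} to the entire family. Since $T^2=4\pi^2\,d(\rho_0^2/f)/df$, we have $f=d(\tau_0^2)/d(T^2)$. The proper periods thus determine $f$, then $\rho_0$, and hence the exterior.

\section{Discussion}\label{disc}

Results I and II list all clock functions of the vacuum exteriors~\eqref{class}, together with all fields that produce each of them. A nonconstant GCE belongs to exactly one exterior. Apart from convergence, the vacuum equations restrict it only through the parity of its leading correction and the sign of the next coefficient. A constant GCE is shared by a family as large as the set of reflection-symmetric Weyl fields.

The map~\eqref{map} resembles the Newman--Janis procedure~\cite{NJ}, in that it adds a spin parameter to a static field and takes Schwarzschild to Kerr. It yields a vacuum solution for every static exterior. Other ways of setting static fields into rotation are known~\cite{Clement,TQ}, as is the existence of solutions with prescribed multipole moments~\cite{Backdahl}. Individual members of our family may also lie in the soliton or algebro-geometric classes~\cite{KR}. What is established here is that the GCE singles out this family, and that its equatorial potentials and periods are given by Equation~\eqref{periods}.

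Our statements concern a neighborhood of infinity. Away from the axis and the equatorial plane, the fields are given by convergent series, and we have not investigated their singularities or possible matter sources. Reflection symmetry and the vacuum equations are used throughout; the corresponding problems with electromagnetic fields or a cosmological constant are not treated.

\end{document}
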